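\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fS}{\mathfrak S}
\newcommand{\hW}{\widehat W}
\newcommand{\tR}{\tilde R}
\newcommand{\tS}{\tilde S}
\newcommand{\e}{\epsilon}
\newcommand{\z}{\zeta}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Root valuations determine tame maximal tori}
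\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the root valuations of a tame regular semisimple element of a reductive Lie algebra determine the action of inertia on its centralizer, when the residue characteristic is good. This answers a question of Goresky, Kottwitz and MacPherson in all types. We also prove the analogue for elements of a split group, where the Kottwitz invariant has to be prescribed as well.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Background}
A regular semisimple element $u$ of a loop Lie algebra $\fg((\e))$ has two discrete invariants. One is the function $r$ on the root system $R$ which records the valuations $\val\alpha(u)$. The other is the element $w$ of the Weyl group $W$ which describes the Galois action on the centralizer of $u$. The pair $(w,r)$ is defined up to $W$. Both invariants occur in the formula of Kazhdan--Lusztig \cite{KL} and Bezrukavnikov \cite{Be} for the dimension of the affine Springer fiber of an integral element:
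\[
\dim X^u=\frac12\Big(\sum_{\alpha\in R}r(\alpha)-\rk(1-w)\Big).
\]

Goresky, Kottwitz and MacPherson \cite{GKM} proved that the points of the arc space of $\fg/\!\!/G$ with a given invariant $(w,r)$ form a smooth irreducible locally closed subset, if there are any. These \emph{root valuation strata} have become a basic tool in affine Springer theory, see \cite{KV}, \cite{BKV}, \cite{Y}, \cite{SYZ} and \cite{BH}. In the introduction and in \S4.9 of \cite{GKM} they asked whether $w$ is redundant. Write $W_r$ for the stabilizer of $r$ in $W$.

\begin{ques}[Goresky--Kottwitz--MacPherson]\label{question}
Suppose that the strata attached to $(w,r)$ and $(w',r)$ are both non-empty. Must $w$ and $w'$ be conjugate under $W_r$?
\end{ques}

They showed that the answer is yes when $r$ is integer valued, and when $r$ is constant in characteristic zero. The second case is Springer's theorem \cite{Sp} that regular elements of $W$ of the same order are conjugate. They did not predict the answer in general.

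\subsection{Main results}
Let $F$ be a complete discretely valued field whose residue field $k$ is algebraically closed of characteristic $p\ge0$. Fix a uniformizer $\e$, with $\val\e=1$, and a topological generator $\tau$ of the tame Galois group. Let $G$ be a connected reductive group over $F$ with Lie algebra $\fg$, absolute root system $R$ and Weyl group $W$. We assume throughout that $p$ is zero or \emph{good}, that is, $\ZZ R/\ZZ S$ has no $p$-torsion for any closed subsystem $S\subseteq R$.

We call $u\in\fg(F)$ \emph{tame regular semisimple} if it lies in the Lie algebra of a maximal torus $T_u$ which splits over a tame extension, and no root of $T_u$ vanishes on it. A Borel subgroup over $\bar F$ containing $T_u$ identifies the roots of $T_u$ with $R$. We obtain
\[
r_u:R\to\QQ,\qquad r_u(\alpha)=\val d\alpha(u),
\]
and the automorphism $w_u$ of $R$ by which $\tau$ acts. The coset $Ww_u$ depends only on $G$, and equals $W$ if $G$ is split. Another choice of Borel subgroup conjugates $(w_u,r_u)$ by an element of $W$. In the statements below, such a choice is made for each element.

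\begin{thm}\label{main}
Let $u,u'\in\fg(F)$ be tame regular semisimple with $r_u=r_{u'}=r$. Then $w_u$ and $w_{u'}$ are conjugate under $W_r$. In particular, $T_u$ and $T_{u'}$ are conjugate under $G(F)$.
\end{thm}

In \cite{GKM} the group $G$ is split, $F=k((\e))$ and $|W|$ is invertible in $k$. Then $p$ is zero or good, and all maximal tori are tame.

\begin{cor}
Question \ref{question} has a positive answer. The arcs in $\fg/\!\!/G$ with given root valuations form at most one stratum. The dimension of $X^u$ depends only on $r_u$, and so does the ellipticity of $u$.
\end{cor}

\begin{rmk}
Tameness is needed. Let $G=\mathrm{SL}_2$ over the completed maximal unramified extension of $\QQ_2$. The elements $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ of $\fg(F)$ both have $r=1$, but only the first has a split centralizer.
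\end{rmk}

Theorem \ref{main} rests on an extension of Springer's theorem. For $r:R\to\QQ$ and $s\in\QQ$ put $R_{\ge s}=\{\alpha;\,r(\alpha)\ge s\}$, and define $R_{>s}$ likewise. We call $w\in\Aut(R)$ \emph{$r$-regular} if it preserves $r$ and, for every value $s$ of $r$, there is $v\in\Hom(\ZZ R_{\ge s},\CC)$ such that
\[
v\circ w=e^{2\pi i s}v\quad\text{and}\quad\{\alpha\in R_{\ge s};\ v(\alpha)=0\}=R_{>s}.
\]
This is modelled on the non-emptiness criterion of \cite[\S4.8]{GKM}.

\begin{thm}\label{springer-r}
Any two $r$-regular elements in the same coset of $W$ in $\Aut(R)$ are conjugate under $W_r$.
\end{thm}

Our last result concerns group elements. Suppose that $G$ is split, and let $\kappa:G(F)\to\pi_1(G)$ be the Kottwitz homomorphism. We call $\gamma\in G(F)$ tame regular semisimple if it lies in a tame maximal torus $T_\gamma$ and $\alpha(\gamma)\ne1$ for all roots $\alpha$. Define $w_\gamma\in W$ as before, and put $r_\gamma(\alpha)=\val(\alpha(\gamma)-1)$. The element $\gamma$ need not be bounded.

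\begin{thm}\label{group}
Let $G$ be split, and let $\gamma,\gamma'\in G(F)$ be tame regular semisimple with $r_\gamma=r_{\gamma'}=r$ and $\kappa(\gamma)=\kappa(\gamma')$. Then $w_\gamma$ and $w_{\gamma'}$ are conjugate under $W_r$. In particular, $T_\gamma$ and $T_{\gamma'}$ are conjugate under $G(F)$.
\end{thm}

\begin{rmk}
The condition on $\kappa$ is needed. In $\mathrm{PGL}_2$ with $p\ne2$, the elements $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&\e\\1&0\end{smallmatrix}\right)$ both have $r=0$, but only the first lies in a split torus.
\end{rmk}

\begin{rmk}
Let $F=\CC((\e))$. By \cite{Chi}, the Kottwitz--Viehmann variety attached to $\gamma$ and a dominant cocharacter $\mu$ has dimension
\[
\langle\rho,\mu\rangle+\frac12\Big(\sum_{\alpha\in R}r_\gamma(\alpha)-\rk(1-w_\gamma)\Big)
\]
if it is non-empty, where $\rho$ is the half sum of the positive roots. In that case $\kappa(\gamma)$ is the class of $\mu$. So by Theorem \ref{group} the dimension depends only on $\mu$ and $r_\gamma$.
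\end{rmk}

\subsection{Strategy}
Let $S$ be the Levi subsystem on which $r$ exceeds its minimum. We first show that two $r$-regular elements are conjugate under $W_r$ modulo the Weyl group $W_S$, and then apply induction to $S$. The induction produces diagram automorphisms and cyclically permuted factors, so twisted cosets must be treated even when $G$ is split.

The first step does not follow from Springer's theorem, because $W_r$ need not act as a reflection group on the common kernel of $S$. For $S=A_2$ in $D_4$, for instance, it acts as $\{\pm1\}$ on a plane. In \S\ref{sec-levi} we apply Springer's theorem to the roots orthogonal to $S$ instead. This reduces the problem to comparing the two diagram automorphisms induced on $S$. The classical types are settled in the same section by counting cycles. In \S\ref{sec-exc} we treat the exceptional types, mostly by working inside $E_8$. Theorems \ref{main} and \ref{springer-r} are proved in \S\ref{sec-proof}. For Theorem \ref{group}, proved in \S\ref{sec-group}, the first eigenvector is replaced by a point $t$ of a torus such that $w(t)t^{-1}$ is central. No computer calculation is used.

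\subsection{Comparison with earlier work}
In type $A$, Theorem \ref{main} amounts to the classical fact that the orders of contact between the Puiseux roots of a plane curve determine the degrees of its branches. The other classical Lie algebras are also elementary, and we claim no priority for them. (We have a recollection that M.~Sabitova studied such cases, but cannot give a reference.) We are not aware of an earlier answer to Question \ref{question} covering all types, or of an earlier form of Theorem \ref{group}.

Several ingredients are known in other contexts. The pairs $(S,W_Sw)$ of \S\ref{sec-levi} correspond to the $d$-split Levi subgroups of \cite{BMM}, and normalizers of parabolic subgroups were computed by Howlett \cite{Ho}. We rederive the few cases that we need. Springer theory along a chain of Levi subsystems also appears in the work of Dou\c{c}ot--Rembado--Yamakawa \cite{DRY} on deformations of a fixed irregular type. The alcove description in \S\ref{sec-group} is the one used for almost commuting pairs in \cite{BFM}.

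\section{Preliminaries}

\subsection{Root systems}\label{roots}
For a reduced root system $R$ put $V=V(R)=\Hom(\ZZ R,\CC)$, and fix an $\Aut(R)$-invariant inner product on its real form. Subsystems are always closed and symmetric. For a subsystem $S$ we have $V=V_S\oplus\fa_S$, where $V_S\cong V(S)$ is spanned by the coroots of $S$ and $\fa_S$ is the common kernel of $S$. The \emph{Levi subsystems} are the sets $R_v=\{\alpha;\,\alpha(v)=0\}$ with $v\in V$.

We use the following standard facts, see \cite{Bou} and \cite{GP}.
\begin{enumerate}
\item The pointwise stabilizer in $W$ of a subset of $V$ is generated by the reflections it contains. In particular, the stabilizer of $v$ is $W_{R_v}$.
\item The members of a chain of Levi subsystems are spanned by subsets of one base of $R$.
\item Every element of $W$ is conjugate to its inverse.
\item In $E_8$, Levi subsystems of the same type are conjugate. In $D_4$, those of type $2A_1$ form three classes permuted cyclically by triality, and so do those of type $A_3$.
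\end{enumerate}
Simple roots are numbered as in \cite{Bou}.

\subsection{Eigenspaces}
Let $\z$ be a root of unity of order $d$, and let $a(d)$ be the number of degrees of $W$ divisible by $d$. We write $\Phi_d$ for the cyclotomic polynomial and $\varphi(d)$ for its degree.

\begin{thm}[{\cite[Theorems 3.4 and 6.4]{Sp}}]\label{springer}
\

(1) For $w\in W$ there is $c\in W$ such that $\ker(w-\z)\subseteq\ker(c-\z)$ and $\dim\ker(c-\z)=a(d)$.

(2) Let $H$ be a finite reflection group, normalized by a linear map $\sigma$ of finite order. The elements of $H\sigma$ having a $\z$-eigenvector on no reflecting hyperplane of $H$ are all conjugate under $H$.
\end{thm}

\begin{lem}\label{cyclo}
Suppose that $R=F_4$ and $d=4$, or that $R=E_8$ and $d\in\{3,4,8,12,20,24\}$. If $w\in W$ and $wv=\z v$, then there is $c\in W_{R_v}w$ with $\Phi_d(c)=0$.
\end{lem}
\begin{proof}
The degrees are $2,6,8,12$ and $2,8,12,14,18,20,24,30$ respectively, so $a(d)\varphi(d)=\rk R$. Take $c$ as in Theorem \ref{springer} (1). Its characteristic polynomial is rational, hence a power of $\Phi_d$. Finally $cw^{-1}$ fixes $v$.
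\end{proof}

\begin{lem}\label{small}
Let $C$ be irreducible and simply laced of rank at most $6$. Let $c\in\Aut(C)$, and let $o$ be its order modulo $W_C$.

(1) If $\Phi_3(c)=0$, then $(C,o)$ is $(A_2,1)$, $(E_6,1)$ or $(D_4,3)$.

(2) If $c^2=-1$, then $(C,o)$ is $(D_4,1)$ or $(D_6,2)$.

(3) If $C=D_4$ and $\Phi_d(c)=0$ with $d\in\{4,8,12\}$, then $o=d/4$.
\end{lem}
\begin{proof}
In each case the rank is even. In (1), an automorphism of $A_m$ of order $3$ is a permutation. It has no nonzero fixed vector only if it is an $(m+1)$-cycle, so $m=2$. A signed permutation of order $3$ has a nonzero fixed vector. This excludes $D_6$ and gives $o=3$ for $D_4$. For $A_2$ and $E_6$, the number $o$ divides both $2$ and $3$.

For $A_2$, $A_4$, $A_6$ and $E_6$ we have $\Aut(C)=W_C\times\{\pm1\}$, so $-1$ is not a square. An automorphism of $D_4$ or $D_6$ of $2$-power order is a signed permutation in suitable coordinates. If $c^2=-1$, all its cycles are negative of length $2$. If $c^4=-1$, they are negative of length $4$. It lies in $W_C$ exactly when the number of negative cycles is even. This proves (2), and (3) for $d=4,8$. For $d=12$ apply (1) to $c^4$.
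\end{proof}

\subsection{The group $\Out_r(S)$}\label{out}
Let $r:R\to\QQ$ and $s_0\in\QQ$ satisfy $r\ge s_0$, and put $S=R_{>s_0}$. We assume that $S$ is a subsystem and that $R_{\ge s}$ is a Levi subsystem of $S$ for each $s>s_0$. Since $r$ is constant outside $S$, an automorphism of $R$ preserves $r$ if and only if it preserves $S$ and $r|_S$.

Let $\Out(S)$ be the group of isometries of $V_S$ preserving $S$, modulo $W_S$. Let $\Out_r(S)$ be the image in $\Out(S)$ of the stabilizer of $r|_S$. If $x\in\Aut(R)$ preserves $S$, we denote its class in $\Out(S)$ by $\delta(x)$. By definition,
\begin{equation}\label{lift}
n\in N_W(S),\ \delta(n)\in\Out_r(S)\quad\Longrightarrow\quad n\in W_SW_r.
\end{equation}
An \emph{isotypic part} of $S$ is the union of all components isometric to a given one. Both $\Out(S)$ and $\Out_r(S)$ are direct products over the isotypic parts.

\begin{lem}\label{young}
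Let $C$ be an isotypic part of $S$.

(1) If its components have type $A_m$ or $E_6$, then $\Out_r(C)$ contains every element of $\Out(C)$ which preserves each $\Out_r(C)$-orbit of components.

(2) If $C=D_4$ and $\Out_r(C)$ has an element of order $3$, then $\Out_r(C)=\Out(C)$.
\end{lem}
\begin{proof}
(1) The map which is $-1$ on one component and $1$ on the others preserves $r$. These maps generate the kernel of the action of $\Out(C)$ on the components. Suppose that $x$ preserves $r$ and sends a component $C_1$ to $C_2\ne C_1$. Then the map which is $x$ on $C_1$, $x^{-1}$ on $C_2$ and $1$ elsewhere also preserves $r$. So all transpositions within an orbit are realized.

(2) Choose a base of $C$ in which the subsystems $C\cap R_{\ge s}$ are spanned by nested sets $J_s$ of simple roots. By \S\ref{roots} (4), none of them has type $2A_1$ or $A_3$. Hence each $J_s$ contains none, one or all of the three end nodes. Those containing exactly one contain the same one. So some transposition of two end nodes preserves every $J_s$, and therefore preserves $r$.
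\end{proof}

For $w,w'\in\Aut(R)$ preserving $r$, we write
\[
w\sim w'\quad\text{if}\quad xw'x^{-1}\in W_Sw\ \text{ for some }x\in W_r.
\]

\section{Conjugacy modulo a Levi subsystem}\label{sec-levi}

\subsection{The formulation}
Let $r$ and $S$ be as in \S\ref{out}, with $R$ irreducible and $S\ne R$. This section and the next prove the following statement.

\begin{prop}\label{linear}
Let $w,w'\in\Aut(R)$ preserve $r$ and lie in the same coset of $W$. Suppose that there are $v,v'\in V$ and a root of unity $\z$ with
\[
wv=\z v,\qquad w'v'=\z v',\qquad R_v=R_{v'}=S.
\]
Then $w\sim w'$.
\end{prop}

Put $\fa=\fa_S$, $\delta=\delta(w)$ and $\delta'=\delta(w')$, and let $d$ be the order of $\z$. We are free to conjugate $(w',v')$ by $W_r$, and to replace $(w,w',\z)$ by $(-w,-w',-\z)$. If $w\in W$, then $w^d$ fixes $v$ and so lies in $W_S$. Hence
\begin{equation}\label{order}
\delta^d=\delta'^d=1\qquad\text{if }w\in W.
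\end{equation}

\subsection{Reduction to diagram automorphisms}

\begin{lem}\label{criteria}
In the situation of Proposition \ref{linear}, each of the following conditions implies $w\sim w'$.

(1) $\delta=\delta'$, or more generally $\delta$ and $\delta'$ are conjugate by an element of $\delta(N_W(S))\cap\Out_r(S)$.

(2) $\delta$ and $\delta'$ are involutions whose product has odd order.

(3) $w\in W$, $\delta'=\delta^{-1}$ and $\Out_r(S)=\Out(S)$.
\end{lem}
\begin{proof}
(1) By \eqref{lift} we may assume $\delta=\delta'$. Let $H$ be generated by the reflections in the roots orthogonal to $S$. It is the pointwise stabilizer of $V_S$ in $W$, so $H\subseteq W_r$ and $w'w^{-1}\in W_SH$. Thus $H$ acts on $\fa$ as a reflection group normalized by $w$, and $w'|_\fa\in Hw|_\fa$. The vectors $v,v'\in\fa$ lie on no reflecting hyperplane of $H$. By Theorem \ref{springer} (2) there is $x\in H$ with $xw'x^{-1}=w$ on $\fa$. Then $xw'x^{-1}w^{-1}\in W$ fixes $v$, so it lies in $W_S$.

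(2) The two involutions are conjugate by a power of $\delta'\delta^{-1}=\delta(w'w^{-1})$, and $w'w^{-1}\in W_r$. So (1) applies.

(3) For $j>0$ the space $\bigwedge^jV_S$ has no nonzero $W_S$-invariants, since an invariant is killed by contraction with every root. Therefore
\[
\frac1{|W_S|}\sum_{y\in W_S}\det(\z-yw\mid V_S)=\z^{\rk S}\ne0.
\]
Choose $w_1\in W_Sw$ for which $\z$ is not an eigenvalue on $V_S$. Then $E=\ker(w_1-\z)$ satisfies $v\in E\subseteq\fa$. So $S$ is the set of roots vanishing on $E$, and also the set of roots vanishing on the complex conjugate $\bar E$. Take $n\in W$ with $nw_1n^{-1}=w_1^{-1}$. Then $nE=\bar E$, so $n$ preserves $S$. As $\delta(n)$ conjugates $\delta$ to $\delta^{-1}$, we conclude by (1).
\end{proof}

\subsection{The classical case}\label{classical}
Let $R=A_{n-1}$. Changing signs if necessary, we assume $w,w'\in W=\fS_n$. The subsystem $S$ divides $\{1,\dots,n\}$ into blocks. As in Lemma \ref{young} (1), the group $W_r$ induces all permutations of the blocks within each of its orbits. The vector $v$ takes distinct values on distinct blocks. Hence $w$ permutes the blocks in cycles of length $d$, except for at most one fixed block on which $v=0$. The cycle type of $w$ on a $W_r$-orbit of blocks is thus determined by $d$ and the size of the orbit. The same holds for $w'$, so $w\sim w'$.

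Now let $R$ be $B_n$, $C_n$ or $D_n$, and let $\hW$ be the group of signed permutations of $e_1,\dots,e_n$. We postpone the triality cosets to \S\ref{easy}. In suitable coordinates we then have $w,w'\in\hW$, and there is a partition
\[
\{1,\dots,n\}=Z\sqcup I_1\sqcup\dots\sqcup I_h
\]
such that the vectors $e_I=\sum_{i\in I}e_i$, for the blocks $I=I_1,\dots,I_h$, form a basis of $\fa$. Elements of $\hW_r$ permute the $e_I$ up to sign. The group $\hW_r$ contains the sign change of each block. As in Lemma \ref{young} (1), its image in $\mathrm{GL}(\fa)$ is the product of the full signed permutation groups of its orbits of blocks. Conjugacy classes in this image are given by the signed cycle types on the orbits.

Write $v=\sum v_Ie_I$. We have $v_I\ne\pm v_J$ for $I\ne J$. Consider a cycle of $w$ through a block $I$ with $v_I\ne0$, of length $m$ and sign $\eta$. The coordinates of $v$ along the cycle are $\pm\z^{-j}v_I$ for $0\le j<m$. It follows that
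\begin{equation}\label{cycle}
m\text{ is the least positive integer with }\z^m=\pm1,\qquad \eta=\z^m.
\end{equation}
There is at most one block with $v_I=0$. It can occur only if $R=D_n$, $Z=\emptyset$ and $|I|=1$. In types $B_n$ and $C_n$ we conclude that $w|_\fa$ and $w'|_\fa$ are conjugate under $\hW_r=W_r$, so $w\sim w'$.

Let $R=D_n$, and let $\sgn:\hW\to\{\pm1\}$ be the character with kernel $W$. The signed cycle types of $w$ and $w'$ still agree on each orbit. This is clear if $Z\neq\emptyset$, so let $Z=\emptyset$. Then $\sgn(w)$ is the product of $\eta^{|I|}$ over the cycles, and the blocks of size one, if any, form a single orbit. If $m>1$, the number of these blocks modulo $m$ tells whether there is a block with $v_I=0$, and $\sgn(w)$ determines its sign. If $m=1$, every cycle has length one and sign $\z$, except possibly for one block of size one with sign $-\z$. Whether this exception occurs is determined by $\sgn(w)$. Since $\sgn(w)=\sgn(w')$, the types agree.

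So there is $x\in\hW_r$ with $xw'x^{-1}=w$ on $\fa$. If $\sgn(x)=1$ we are done. Otherwise it suffices to find $y\in\hW_r$ which commutes with $w$ on $\fa$ and has $\sgn(y)=-1$, and to replace $x$ by $yx$.

If all blocks have even size, let $y$ be $x$ on the coordinates in $Z$ and $1$ elsewhere. If some block has odd size, let $U$ be the union of the blocks in its $w$-cycle, of length $m'$ and sign $\eta$. Let $y_1$ and $y_2$ be $-1$ and $w$ respectively on $U$, and $1$ elsewhere. Both lie in $\hW_r$ and commute with $w$. We have $\sgn(y_1)=(-1)^{m'}$ and $\sgn(y_2)=\eta$. If $m'$ is even, then \eqref{cycle} applies and gives $\eta=-1$, because $\z^{m'/2}\ne\pm1$. So one of $y_1$ and $y_2$ will do.

\section{The exceptional case}\label{sec-exc}
We keep the notation of Proposition \ref{linear}.

\subsection{Types ${}^3D_4$, $G_2$ and $F_4$}\label{easy}
In these types we show that $\delta=\delta'$.

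Let $R=D_4$ with $w$ of order $3$ modulo $W$. By \S\ref{roots} (4), $S$ is $\emptyset$, $A_1$, $3A_1$ or $A_2$. In the first two cases $\Out(S)$ is trivial. If $S=3A_1$, then $\fa$ is spanned by a coroot $\theta^\vee$ and $N_W(S)=W_S\times\langle s_\theta\rangle$. So $\delta(w'w^{-1})=1$.

If $S=A_2$, then $\Out(S)=\{\pm1\}$ and no root is orthogonal to $S$. Suppose $\delta\ne\delta'$. Then $-w'w^{-1}\in W_S$, so $w$ has the eigenvalues $\z$ and $-\z$ on the plane $\fa$. Since $w$ is real, $w^4=1$ on $\fa$. Also $\delta^4=1$, so $w^4\in W_S$. This contradicts the order of $w$ modulo $W$.

For $G_2$ the group $\Out(S)$ is trivial. For $F_4$ it is trivial unless $S$ has a component of type $A_2$. Such a component is unique, and then $|\Out(S)|=2$. Changing signs, we may assume that $d$ is odd or divisible by $4$. If $d$ is odd, then $\delta=\delta'=1$ by \eqref{order}. If $4\mid d$, Lemma \ref{cyclo} applied to $w^{d/4}$ gives a square root of $-1$ preserving that component, against Lemma \ref{small} (2).

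\subsection{Passage to $E_8$}
Let $R=E_n$. Since $\Aut(R)=\pm W$, we may assume $w,w'\in W$. For $n=7,8$ we may also assume $d\not\equiv2\bmod4$.

Embed $R$ in $\tR=E_8$ as the set of roots orthogonal to a subsystem $P$, which is $A_2$, $A_1$ or $\emptyset$ for $n=6,7,8$. Then $w$ acts on $\tR$ and fixes $P$ pointwise. Put $\tS=\tR_v$. This is a proper $w$-stable Levi subsystem containing $P$, and $S=\tS\cap P^\perp$. The subsystem $\tR_{v'}$ may differ from $\tS$. We use $\tS$ only to describe $\delta$ in terms of $R$, $S$ and $d$; that description then holds for $\delta'$ too.

If $P\neq\emptyset$, let $C$ be the component of $\tS$ containing $P$. We shall need the following values of $C\cap P^\perp$.
\[
\begin{array}{c|cccc}
C&A_2&D_4&D_6&E_6\\ \hline
P=A_1&\emptyset&3A_1&D_4+A_1&A_5\\
P=A_2&\emptyset&\emptyset&A_3&2A_2
\end{array}
\]
Moreover,
\begin{itemize}
\item[($*$)] if $C$ is $D_4$ or $D_6$ and $C\cap P^\perp\ne\emptyset$, the classes of $w$ in $\Out(C)$ and in $\Out(C\cap P^\perp)$ have the same order.
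\end{itemize}
Indeed, the stabilizer of the highest root in $\Aut(D_4)$ is $W_{3A_1}\rtimes\fS_3$. In $D_6$ we may take $P$ to be spanned by $e_1-e_2$, or by $e_1-e_2$ and $e_2-e_3$. A signed permutation fixing $P$ pointwise changes an even number of signs on the coordinates involved in $P$. So its parity is its parity on the remaining coordinates.

\subsection{Type $E$ with $d$ odd}
A Levi subsystem of $E_n$ has at most four components. Hence by \eqref{order}, $\delta$ and $\delta'$ have order $1$ or $3$. We may assume that they are not both trivial. Then $3\mid d$, and $S$ has a component $D_4$ or three isomorphic components. Thus $\varphi(d)\le\dim\fa\le5$, which forces $d=3$.

By Lemma \ref{cyclo} there is $c\in W_{\tS}w$ with $c^2+c+1=0$. It preserves every component of $\tS$, because $\alpha+c\alpha+c^2\alpha=0$. The rank of $\tS$ is even, hence at most $6$. By Lemma \ref{small} (1) and the diagram of $E_8$, the subsystem $\tS$ is one of
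\[
\emptyset,\quad A_2,\quad 2A_2,\quad E_6,\quad D_4,\quad D_4+A_2.
\]
By the table and our condition on $S$, only the last two can occur, and
\[
S\in\{D_4,\ D_4+A_2,\ 3A_1,\ 3A_1+A_2\}.
\]
Lemma \ref{small} (1) and ($*$) show that $\delta$ has order $3$. So does $\delta'$. In each of the four cases $\Out(S)$ has exactly two elements of order $3$, and $\Out_r(S)=\Out(S)$ by Lemma \ref{young}. We conclude by Lemma \ref{criteria} (1) or (3).

\subsection{Type $E$ with $d$ divisible by $4$}
By Theorem \ref{springer} (1), $d$ divides a degree of $E_8$, so $d\in\{4,8,12,20,24\}$. Take $c\in W_{\tS}w$ with $\Phi_d(c)=0$. The rank of $\tS$ is a multiple of $\varphi(d)$ less than $8$. We may assume $S\ne\emptyset$. Then either $d=4$, or $d\in\{8,12\}$ and $\rk\tS=4$.

The element $c^{d/4}$ has square $-1$. By Lemma \ref{small} (2), it exchanges in pairs all components of $\tS$ other than $D_4$ and $D_6$. Among the Levi subsystems of $E_8$, this leaves
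\[
2A_1,\quad 4A_1,\quad 2A_2,\quad 2A_3,\quad 2A_2+2A_1,\quad D_4,\quad D_6.
\]
If $P\ne\emptyset$, the component containing $P$ is $c$-stable, so $\tS$ is $D_4$ or $D_6$. Using Lemma \ref{small} and ($*$) we obtain the following possibilities.

\begin{center}
\begin{tabular}{lll}
\toprule
$R$&$S$&$\delta$\\
\midrule
$E_6$&$A_3$&the nontrivial element\\
$E_7$&$3A_1$&of order $d/4$ in $\fS_3$\\
$E_7$&$D_4+A_1$&of order $2$ in $\fS_3$\\
$E_8$&$2A_1$, $D_6$&the nontrivial element\\
$E_8$&$D_4$&of order $d/4$ in $\fS_3$\\
$E_8$&$2A_2$, $2A_3$, $2A_2+2A_1$&fixes no component, $\delta^2=\delta(-1)$\\
$E_8$&$4A_1$&cycle type $(4)$ if $d=8$, else $(2,2)$\\
\bottomrule
\end{tabular}
\end{center}

Two entries need comment when $d\ne4$. For $S=2A_2$, the element $\delta^{d/4}$ exchanges the two components, so $d\ne8$. If $d=12$, then $\delta^3=\delta^{-1}$, since $\Out(S)$ is dihedral of order $8$. For $S=4A_1$, the element $\delta^{d/4}$ has cycle type $(2,2)$, which determines the cycle type of $\delta$.

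In the rows with $|\Out(S)|=2$ we have $\delta=\delta'$. In the rows with $\Out(S)=\fS_3$, the elements $\delta$ and $\delta'$ have the same order. If they differ, we use Lemma \ref{criteria} (2) for order $2$, and Lemmas \ref{young} and \ref{criteria} (3) for order $3$. In the sixth row exactly two elements of $\Out(S)$ fit the description. They are inverse to each other, and $\Out_r(S)=\Out(S)$ by Lemma \ref{young}. So Lemma \ref{criteria} applies.

In the last row suppose $\delta\ne\delta'$. Then they generate a transitive subgroup of $\fS_4$, so $\Out_r(S)=\fS_4$. By \S\ref{roots} (4), $S$ lies in a subsystem of type $A_7$, whose Weyl group realizes every permutation of the four components. So Lemma \ref{criteria} (1) applies.

\subsection{Type $E_6$ with $d\equiv2\bmod4$}
The degrees are $2,5,6,8,9,12$, so $d$ is $2$ or $6$.

Let $d=2$. We pass to $(-w,-w',1)$, so that now $w\notin W$ and $wv=v$. We may take $v$ real, and choose a base for which it is dominant. Write $w=y\phi$, where $y\in W$ and $\phi$ is the diagram involution. Since $\phi v$ is dominant and conjugate to $v$, we get $\phi v=v$ and $y\in W_S$. Thus $S$ is spanned by a proper union of the $\phi$-orbits $\{2\}$, $\{4\}$, $\{3,5\}$, $\{1,6\}$, and $\delta=\delta(\phi)$. The fifteen unions give the following list.

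\begin{center}
\begin{tabular}{ll}
\toprule
$S$&$\delta$\\
\midrule
$\emptyset$, $A_1$, $A_2$&trivial\\
$2A_1$, $A_3$, $A_5$&the nontrivial element\\
$A_2+2A_1$&trivial on $A_2$, nontrivial on $2A_1$\\
$3A_1$, $D_4$&of order $2$ in $\fS_3$\\
$2A_2$, $2A_2+A_1$&an involution exchanging the components $A_2$\\
\bottomrule
\end{tabular}
\end{center}

Lemma \ref{criteria} (1) and (2) settle the first four rows. In the last row $\delta'$ is $\delta$ or $\delta(-1)\delta$. In the second event, some element of $W_Sw'w^{-1}\subseteq W$ acts as $-1$ on $V_S$. But the span of $S$ contains the weight $(\alpha_1-\alpha_3+\alpha_5-\alpha_6)/3$. This weight has order $3$ modulo $\ZZ R$, and $W$ fixes every weight modulo $\ZZ R$. So the second event is impossible, and $\delta=\delta'$.

Let $d=6$, with $w,w'\in W$. The previous case applies to $w^3$ and $w'^3$. So $S$ is in the list, and after conjugating by $W_r$ we have $\delta^3=\delta'^3$. If $S$ is $3A_1$ or $D_4$, then $\delta^3=\delta(-w^3)$ is a transposition, so $\delta=\delta^3$. Otherwise $\Out(S)$ is a $2$-group, and $\delta=\delta^3$ by \eqref{order}. The same holds for $\delta'$. Hence $\delta=\delta'$, and Proposition \ref{linear} is proved. \qed

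\section{Proof of Theorems \ref{main} and \ref{springer-r}}\label{sec-proof}

\subsection{Proof of Theorem \ref{springer-r}}
We use induction on the rank, the case $R=\emptyset$ being trivial. Let $w,w'$ be $r$-regular and in the same coset. They permute the components of $R$ in the same way, and each cycle can be treated separately. So let $R=R_0\sqcup\dots\sqcup R_{m-1}$ with $R_j=w^jR_0$ irreducible.

If $m>1$, we make the usual passage from a cyclically twisted product to one factor (compare \cite[Appendix A]{N}). The restrictions of $w^m$ and $w'^m$ to $R_0$ are $mr$-regular and lie in one coset of $W_{R_0}$. By induction there is $x_0\in W_{R_0}$ preserving $r$ with $x_0w'^m=w^mx_0$ on $R_0$. Define $x$ to be $w^jx_0w'^{-j}$ on $R_j$. Then $x\in W_r$ and $xw'=wx$.

If $m=1$, let $s_0=\min r$ and $S=R_{>s_0}$. By the definition of $r$-regularity, every $R_{\ge s}$ is a Levi subsystem and the hypotheses of Proposition \ref{linear} hold with $\z=e^{-2\pi is_0}$. So we may assume $w'\in W_Sw$. The restrictions of $w$ and $w'$ to $S$ are $r|_S$-regular. By induction there is $y\in W_S\cap W_r$ with $yw'y^{-1}=w$ on $V_S$. This equality also holds on $\fa_S$, where $W_S$ acts trivially. \qed

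\subsection{Leading terms}
Let $l$ be invertible in $k$, and write $\tau(\e^{1/l})=\z_l\e^{1/l}$. We also write $\z_l$ for the image of this root of unity in $k$.

\begin{lem}\label{char0}
Let $S'\subseteq S\subseteq R$ be subsystems stable under an automorphism $w$ with $w^l=1$. Suppose that $f\in\Hom(\ZZ S,k)$ satisfies $f\circ w=\z_l^jf$ and $S\cap\ker f=S'$. Then there is $v\in\Hom(\ZZ S,\CC)$ with $v\circ w=e^{2\pi ij/l}v$ and $S\cap\ker v=S'$.
\end{lem}
\begin{proof}
Put $M=\ZZ S/\ZZ S'$. If $p>0$, then $M$ has no $p$-torsion because $p$ is good. So $f$ lifts to a homomorphism from $M$ to the Witt vectors of $k$. As $l$ is prime to $p$, we can project this lift to the eigenspace of $w$ for the Teichm\"uller lift of $\z_l^j$. The projection still reduces to $f$.

Hence, for any $p$, there is a field $K\supseteq\QQ(\z_l)$ such that the $\z_l^j$-eigenspace in $\Hom(M,K)$ is killed by no root in $S\setminus S'$. This eigenspace is defined over $\QQ(\z_l)$. Embed that field in $\CC$ by $\z_l\mapsto e^{2\pi i/l}$, and take for $v$ a general vector in the resulting complex eigenspace.
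\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof-main}
Let $T_u$ split over the tame extension $F(\e^{1/l})$. For $\lambda\in\ZZ R$ we have $\tau(d\lambda(u))=d(w_u\lambda)(u)$, so $w_u$ preserves $r$. For a value $s$ of $r$ define
\[
f_s:\ZZ R_{\ge s}\to k,\qquad f_s(\lambda)=\text{the residue of }\e^{-s}d\lambda(u).
\]
Then $f_s\circ w_u=\z_l^{ls}f_s$ and $R_{\ge s}\cap\ker f_s=R_{>s}$. By Lemma \ref{char0}, $w_u$ is $r$-regular. So is $w_{u'}$, and Theorem \ref{springer-r} gives the first statement.

It follows that there is $g\in G(F^{\mathrm{sep}})$ such that conjugation by $g$ is an isomorphism $T_u\to T_{u'}$ defined over $F$. The cocycle $\sigma\mapsto g^{-1}\sigma(g)$ takes values in $T_u$. As the Brauer groups of all finite extensions of $F$ vanish, $H^1(F,T_u)=0$, see \cite[X, \S7]{Se}. So $g$ may be taken in $G(F)$. \qed

\section{Proof of Theorem \ref{group}}\label{sec-group}

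\subsection{The formulation}
Let $R$ be irreducible, and let $r$ and $S$ be as in \S\ref{out}. Let $T=\RR R^\vee/\ZZ R^\vee$ be the maximal torus of the compact simply connected group, written multiplicatively. For $t\in T$ put $R_t=\{\alpha;\,\alpha(t)=1\}$. The stabilizer of $t$ in $W$ is $W_{R_t}$, because point stabilizers in the affine Weyl group are generated by reflections.

\begin{prop}\label{mult}
Let $w,w'\in W_r$. Suppose that there are $t,t'\in T$ and a central element $z\in T$ with
\[
w(t)=zt,\qquad w'(t')=zt',\qquad R_t=R_{t'}=S.
\]
Then $w\sim w'$.
\end{prop}

If $z=1$, then $w,w'\in W_S$. So we assume $z\ne1$, which excludes $G_2$, $F_4$ and $E_8$.

\subsection{The classical case}
In type $A$, both $w$ and $w'$ permute the blocks of $S$ in cycles whose length is the order of $z$. As in \S\ref{classical}, this gives $w\sim w'$.

In types $B_n$, $C_n$ and $D_n$, let $\bar t=(t_1,\dots,t_n)$ with $t_i=e_i(t)$. Then $\bar z=\pm(1,\dots,1)$. Put $I_\pm=\{i;\,t_i=\pm1\}$, and define $I'_\pm$ from $t'$. Call an index \emph{free} if it occurs in no root of $S$. All permutations of the free indices lie in $W_r$.

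\smallskip
Case (1): $\bar z=1$, so that $R$ is $B_n$ or $D_n$. Here $w$ fixes $\bar t$ but does not lie in $W_S$. Hence, modulo $W_S$, it is the sign change at one index of $I_-$ in type $B_n$, and at one index of each of $I_+$ and $I_-$ in type $D_n$. In particular these sets are non-empty.

In type $B_n$ we have $I_+=\{i;\,e_i\in S\}$. In both types, two distinct indices $i,j$ lie in the same set $I_\pm$ if and only if $S$ contains both $e_i+e_j$ and $e_i-e_j$. So among the sets on which $w$ changes a sign, those with at least two elements are determined by $S$, and each of the others consists of one free index. A permutation of the free indices therefore carries $W_Sw'$ to $W_Sw$.

\smallskip
Case (2): $\bar z=-1$, so that $R$ is $C_n$ or $D_n$. Here $w$ exchanges $I_+$ and $I_-$; let $a$ be their common size. Divide the other indices into blocks by the relation $t_i=t_j^{\pm1}$, and choose the signs of the coordinates so that $\bar t$ is constant on each block. Let $I_0$ be the block with $t_i^2=-1$, or $\emptyset$ if there is none. Then $we_{I_0}=-e_{I_0}$, and $w$ exchanges the other blocks in pairs. On such a pair, $\bar t$ has values $(y,-y^\eta)$ with $\eta=\pm1$. Since $y^2\ne1$, the element $w$ acts on the two values by $(y_1,y_2)\mapsto(y_2^\eta,y_1^\eta)$.

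We first arrange that $I'_\pm=I_\pm$. In type $C_n$, or if $a\ge2$, the unordered pair $\{I_+,I_-\}$ is determined by $S$, and we replace $t'$ by $zt'$ if necessary. Let $R=D_n$ and $a\le1$. The element $w$ changes an even number of signs on each pair of blocks, and $|I_0|\equiv n\bmod2$. So the number of signs it changes on $I_+\cup I_-$ has the parity of $n$. For odd $n$ this forces $a=1$, and likewise for $t'$; we then permute the free indices. For even $n$ and $I_+\cup I_-=\{i,j\}$, it shows that $w$ fixes one of $e_i\pm e_j$. Moving $t$ slightly in that direction preserves the hypotheses and makes $a=0$. We do the same for $t'$ if needed.

Now $t$ and $t'$ have the same blocks. Consider the subgroup of $\hW_r$ acting trivially on $I_+\cup I_-$. It induces all signed permutations within each of its orbits of blocks. If $I_0\neq\emptyset$, it lies in the only orbit of odd size; otherwise all orbits have even size. The same is true for $I'_0$. So a permutation in this subgroup matches $I'_0$ with $I_0$, and the pairs of $w'$ with those of $w$. After further sign changes of blocks, we get $x\in\hW_r$ such that $x\bar t'$ agrees with $\bar t$ on $I_+\cup I_-\cup I_0$ and has the same $\eta$ on each pair.

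Varying the parameters $y$, we join $\bar t$ to $x\bar t'$ by a path of points $\bar q$ with $w(\bar q)=-\bar q$. On a lift of this path to $T$, the element $w(q)q^{-1}$ is central, hence constant, and it does not depend on the lift. With $t''=x(t')$ and $w''=xw'x^{-1}$ we obtain
\[
w(t'')=zt'',\qquad w''(t'')=x(z)t''.
\]
If $x\in W$, then $x(z)=z$. So $w^{-1}w''$ fixes $t''$ and lies in $W_S$, as required.

If $x\notin W$, then $R=D_n$ and $x$ exchanges the two central elements over $-1$. Hence $g=w^{-1}w''\in W_r$ fixes $\bar t''$ but not $t''$. As in Case (1), $g$ changes an odd number of signs on $I_+$. Let $g_+$ be $g$ on $I_+$ and $1$ elsewhere. It preserves $r$ and fixes $\bar t''$. Replacing $x$ by $g_+x\in W_r$ brings us back to the previous situation.

\subsection{Types $E_6$ and $E_7$}
The closed fundamental alcove is a fundamental domain for $W$ on $T$. Multiplication by $z^{-1}$ induces a symmetry of the alcove, whose linear part $\omega\in W$ permutes the nodes of the extended Dynkin diagram. After conjugating all the data by $W$, we may assume that $t$ lies in the closed alcove. Since $z^{-1}t$ is conjugate to $t$, this point is fixed by the symmetry, so $\omega(t)=zt$. Thus $w\in W_S\omega$, and $S$ has as a base a proper $\omega$-stable set $J$ of nodes. Likewise $(S,W_Sw')$ is $W$-conjugate to the pair defined by $\omega$ and a proper $\omega$-stable set $J'$ of the same type.

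If $K\supseteq J$ is proper and $\omega$-stable, the longest element $w_K$ commutes with $\omega$. It carries the subsystem with base $J$ to the one with base $-w_K(J)\subseteq K$. We shall check that $J$ and $J'$ are always linked by such moves. This gives $n\in N_W(S)$ with $nw'n^{-1}\in W_Sw$. By \eqref{lift}, it then suffices to choose $n$ with $\delta(n)\in\Out_r(S)$. Note that $\delta(n)$ conjugates $\delta'=\delta(w')$ to $\delta=\delta(w)$, and that both of these lie in $\Out_r(S)$.

\smallskip
Let $R=E_6$. The $\omega$-orbits are $\mathsf a=\{0,1,6\}$, $\mathsf b=\{2,3,5\}$ and $\mathsf c=\{4\}$. We write unions by juxtaposition. The non-empty proper unions $\mathsf a,\mathsf b,\mathsf c,\mathsf{ab},\mathsf{ac},\mathsf{bc}$ have types
\[
3A_1,\quad 3A_1,\quad A_1,\quad 3A_2,\quad 4A_1,\quad D_4.
\]
The first two are linked by $K=\mathsf{ab}$. By Lemma \ref{young}, $\Out_r(S)=\Out(S)$ unless $S=4A_1$ and $r$ is not constant on $S$. In that case the $3$-cycles $\delta$ and $\delta'$ fix the same component. Hence so does $\delta(n)$, and $\delta(n)\in\Out_r(S)$.

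\smallskip
Let $R=E_7$. The $\omega$-orbits are
\[
\mathsf a=\{0,7\},\quad\mathsf b=\{1,6\},\quad\mathsf c=\{3,5\},\quad\mathsf d=\{4\},\quad\mathsf e=\{2\},
\]
and they form a chain in this order. The types which occur more than once are listed below, with the set $K$ written over each move.
\begin{align*}
A_1&:\ \mathsf d\overset{\mathsf{de}}{\longleftrightarrow}\mathsf e,
&2A_1&:\ \mathsf a\overset{\mathsf{ab}}{\longleftrightarrow}\mathsf b\overset{\mathsf{bc}}{\longleftrightarrow}\mathsf c,\\
2A_2&:\ \mathsf{ab}\overset{\mathsf{abc}}{\longleftrightarrow}\mathsf{bc},
&2A_2+A_1&:\ \mathsf{abd}\overset{\mathsf{abde}}{\longleftrightarrow}\mathsf{abe}\overset{\mathsf{abce}}{\longleftrightarrow}\mathsf{bce},\\
A_2+2A_1&:\ \mathsf{ade}\overset{\mathsf{abde}}{\longleftrightarrow}\mathsf{bde},
&3A_1&:\ \mathsf{bd}\overset{\mathsf{abd}}{\longleftrightarrow}\mathsf{ad}\overset{\mathsf{ade}}{\longleftrightarrow}\mathsf{ae}\overset{\mathsf{abe}}{\longleftrightarrow}\mathsf{be}\overset{\mathsf{bce}}{\longleftrightarrow}\mathsf{ce}.
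\end{align*}
The other thirteen non-empty proper unions have the distinct types
\begin{gather*}
A_2,\ A_3,\ A_5,\ A_7,\ D_4,\ E_6,\ 4A_1,\ 5A_1,\ 3A_2,\ 2A_3,\\
A_3+2A_1,\ D_4+2A_1,\ 2A_3+A_1.
\end{gather*}

We now check that $\delta(n)\in\Out_r(C)$ for each isotypic part $C$ of $S$, using Lemma \ref{young}. If $C$ is irreducible and not $D_4$, then $\Out_r(C)=\Out(C)$. The same holds if $C$ has two components, since $\omega$ exchanges them. If $C=D_4$, then $\delta$ and $\delta'$ act as transpositions. Either they generate $\fS_3$, or they are equal and $\delta(n)$ lies in the group they generate. If $C$ has three components, then $\delta$ and $\delta'$ each fix exactly one. Either these differ and $\Out_r(C)=\Out(C)$, or they agree, in which case $\delta(n)$ fixes that component and lies in $\Out_r(C)$.

There remain $J=\mathsf{ac}$ and $J=\mathsf{ace}$, of types $4A_1$ and $5A_1$. View $r$ as a function on the components. Each of $\delta$ and $\delta'$ has two $2$-cycles and at most one fixed point. The value of $r$ at the fixed point is the one taken an odd number of times. So the two values of $r$ on the $2$-cycles are the same for $\delta$ and $\delta'$, up to order. The element $w_{\mathsf{abc}}$ commutes with $\omega$, exchanges the components in $\mathsf a$ with those in $\mathsf c$, and fixes $\mathsf e$. Hence one of $n$ and $w_{\mathsf{abc}}n$ preserves $r$. This proves Proposition \ref{mult}. \qed

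\subsection{End of the proof}
Choose a central extension $G_1$ of $G$ by a split torus $Z$ such that $G_1$ has simply connected derived group. Then $G_1(F)\to G(F)$ is onto, and the kernel of $\pi_1(G_1)\to\pi_1(G)$ is $X_*(Z)=\kappa(Z(F))$. So $\gamma$ and $\gamma'$ have lifts with the same Kottwitz invariant, and we may assume $G=G_1$.

Let $X$ and $Y$ be the character and cocharacter lattices, and put $w=w_\gamma$ and $w'=w_{\gamma'}$. Define $\nu\in Y\otimes\QQ$ by $\langle\lambda,\nu\rangle=\val\lambda(\gamma)$. For a root we have $\langle\alpha,\nu\rangle=r(\alpha)-r(-\alpha)$, and on characters of $G$ the values of $\nu$ are given by $\kappa(\gamma)$. So $\gamma'$ defines the same $\nu$. Both $w$ and $w'$ fix $\nu$, so they lie in $W_L$, where $L=R_\nu$. Outside $L$ we have $r(\alpha)=\min(0,\langle\alpha,\nu\rangle)$, which is $W_L$-invariant. On $L$ we have $r\ge0$. Put $S=R_{>0}\subseteq L$.

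Let both tori split over the tame extension $F(\e^{1/l})$. For a value $s>0$ of $r$, the residue of $\e^{-s}(\lambda(\gamma)-1)$ is an additive function of $\lambda\in\ZZ R_{\ge s}$. As in \S\ref{proof-main}, Lemma \ref{char0} shows that $w|_S$ is $r|_S$-regular, and so is $w'|_S$. In particular $r|_L$ satisfies the assumptions of \S\ref{out} with $s_0=0$.

For $\lambda\in X$ let $t(\lambda)\in k^\times$ be the residue of $\e^{-\langle\lambda,\nu\rangle}\lambda(\gamma)$. Then
\[
t(w\lambda)=\z_l^{l\langle\lambda,\nu\rangle}t(\lambda),\qquad\{\alpha\in L;\ t(\alpha)=1\}=S.
\]
The group generated by $\z_l$ and $t(X)$ is finitely generated with cyclic torsion. So it embeds in the unit circle with $\z_l\mapsto e^{2\pi i/l}$. In this way $t$ becomes a point of the compact torus $(Y\otimes\RR)/Y$ with $w(t)=zt$, where $z$ is the image of $-\nu$. From $\gamma'$ we obtain $t'$ with the same $z$ and $S$.

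The lattice $\ZZ L^\vee$ is saturated in $Y$, because the derived group is simply connected. So $\RR L^\vee/\ZZ L^\vee$ is a subtorus. After multiplying $t$ and $t'$ by images of vectors killed by $L$, we may assume that they lie in it. Then $z$ lies in it too, and is killed by $L$. Applying Proposition \ref{mult} to each component of $L$, we may assume $w'\in W_Sw$. By Theorem \ref{springer-r} for $S$, the elements $w$ and $w'$ are then conjugate under $W_S\cap W_r$. The conjugacy of the tori follows as in \S\ref{proof-main}. \qed

\end{document}
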